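\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\Large Sharp loss of smoothness for linearization\\ at hyperbolic saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{re}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\one}{{\bf 1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\allowdisplaybreaks
\begin{document}
\maketitle

\begin{abstract}
How many derivatives does a diffeomorphism need in order to be $C^s$ linearized at a non-resonant saddle? We study this question for all real $s>1$ and in all dimensions, for diagonalizable linear parts. For the homological equation we find the exact threshold $\rho(s)$, a minimax over polygonal paths determined by the Lyapunov exponents. We prove that $\rho(s)$ is also the exact threshold for linearization whenever $\rho(s)<2s-1$. For every saddle we show that the threshold is, for large $s$, comparable to $s$ times the number of scales occupied by the relevant exponents, with universal constants. In particular, the classical bounds, which are linear in the spectral spreads, can be replaced by logarithmic ones, and the logarithm cannot be removed.
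\end{abstract}

\section{Introduction}

Let $F$ be a local diffeomorphism of $\R^n$ which fixes the origin $O$ and has a hyperbolic linear part $\Lambda=DF(O)$. A $C^s$ linearization of $F$ is a $C^s$ diffeomorphism $H$ near $O$, with $H(O)=O$, such that
\begin{equation}\label{conj}
F\circ H=H\circ\Lambda .
\end{equation}
We assume that $\Lambda$ is diagonalizable over $\mathbb C$. Let $\mu_1,\dots,\mu_d$ be the distinct values of $\log|\lambda|$ over its eigenvalues $\lambda$, and suppose that they are {\it non-resonant}:
\begin{equation}\label{nr}
k\cdot\mu\ne\mu_j\qquad\mbox{for all $j$ and all $k\in\N^d$ with } |k|:=\textstyle\sum k_i\ge2 .
\end{equation}
Here $\N=\{0,1,\dots\}$. Put $c_i:=|\mu_i|$, $A:=\{c_i:\mu_i<0\}$ and $B:=\{c_i:\mu_i>0\}$. We call $\Lambda$ a {\it saddle} if both sets are nonempty. Their least and greatest elements are denoted by $a_-,a_+$ and $b_-,b_+$.

By Sternberg's theorem \cite{St57,St58}, $F$ is $C^s$ linearizable if it is $C^r$ with $r$ large enough. For $s>1$ let $r_\Lambda(s)$ be the infimum of the numbers $r$ such that every $C^r$ germ with linear part $\Lambda$ is $C^{s'}$ linearizable for all $s'<s$. Clearly $r_\Lambda(s)\ge s$. Upper bounds were given by Belitskii, Samovol, Sell, and Bronstein and Kopanskii (see \cite{Be,BK,Sa,Se}). The general bounds in \cite{BK,Se} grow linearly with the spreads $a_+/a_-$ and $b_+/b_-$.

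The sharp results concern the plane. Stowe \cite{Sto} treated $C^k$ mappings with integer $k\ge2$. Zhang and Zhang \cite{ZZ11,ZZ14} found the best $\beta$ for $C^{1,\beta}$ linearization of $C^{1,\alpha}$ mappings, and Tong and Li \cite{TL} passed to general moduli of continuity. In higher dimensions, Zhang, Zhang and Jarczyk \cite{ZZJ} estimated $\beta$ for $C^{1,1}$ mappings, and Kogelbauer and de la Llave \cite{KL} bounded the regularity for resonant analytic contractions. These works lead to the question: {\it What is the true loss of smoothness at a saddle, for arbitrary $s$ and $n$?}

Write $F=\Lambda(\id-f)$, $H=\id+\vp$ and $Uv:=\Lambda^{-1}v\circ\Lambda$. Then (\ref{conj}) becomes $(1-U)\vp=f\circ H$, and the associated {\it homological equation} is
\begin{equation}\label{hom}
(1-U)v=w .
\end{equation}
Our answer uses the following exponent. An {\it admissible path} is a finite polygonal line of points $(t,\ell)\in\R\times[0,\infty)^d$, starting at $(0,\one)$ with $\one=(1,\dots,1)$, such that on each segment and for each $i$
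$$
\mbox{either}\quad d\ell_i=-\mu_i\,dt\quad\mbox{or}\quad \ell_i\equiv0 .
$$
The time $t$ may run in both directions. For $k\in\N^d$ and $1\le j\le d$ put $\delta:=k\cdot\mu-\mu_j$, $L(\ell):=\max_i\ell_i$ and
$$
\Phi(t,\ell):=sL(\ell)+k\cdot(\one-\ell)-\delta t .
$$
For $N>1$ let $V_N(k,j)$ be the infimum of $\max\Phi$ over the admissible paths which end with $\ell=0$ or with $L(\ell)\ge N$. Define
\begin{equation}\label{rho}
\rho(s):=\sup_{k,j,N}V_N(k,j).
\end{equation}
The meaning is this. A monomial of multidegree $k$ is cut off to a box with sides $e^{-m\ell_i}$ and transported by $\Lambda$. A side of unit length may be cut off afresh at no cost. Along the way the $C^s$ norm is $e^{m\Phi}$ times the initial amplitude.

To count scales, put $\sigma(\emptyset):=0$ and, for $0=a_0<a_1<\dots<a_p$,
$$
\sigma(\{a_1,\dots,a_p\}):=\sum_{i=1}^p\Big(1-\frac{a_{i-1}}{a_i}\Big)\le1+\log\frac{a_p}{a_1}.
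$$
This is comparable to the number of dyadic intervals which meet the set. For a saddle put $W:=\min\{a_+,b_+\}$ and
$$
\sigma_-:=\sigma(A\cap(0,W]),\quad\sigma_+:=\sigma(B\cap(0,W]),\quad\sigma_\Lambda:=\max\{\sigma_-,\sigma_+\}.
$$
We prove the following.
\begin{description}
\item[{\rm(i)}] For every $\Lambda$ and $s>1$, the exact threshold for equation (\ref{hom}) is $\rho(s)$ (Theorems \ref{t1} and \ref{t2}).
\item[{\rm(ii)}] If $\rho(s)<2s-1$, then $r_\Lambda(s)=\rho(s)$ (Theorem \ref{t3}). For large $s$ this applies to an open set of saddle exponents in every dimension. For example, if $B=\{b\}$ and $b<a_-$, then
$r_\Lambda(s)=s+(sb+a_+)/a_-$ for $s>(a_-+a_+)/(a_--b)$ (Theorem \ref{t6}).
\item[{\rm(iii)}] For every saddle and every $s>1$ (Theorem \ref{t4}),
$$
r_\Lambda(s)\le1+s\Big(2+\log\frac{a_+}{a_-}+\log\frac{b_+}{b_-}\Big).
$$
\item[{\rm(iv)}] For every saddle (Theorems \ref{t4} and \ref{t5}),
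$$
\sigma_\Lambda-\log\sigma_\Lambda-3\le\liminf_{s\to\infty}\frac{r_\Lambda(s)}s\le\limsup_{s\to\infty}\frac{r_\Lambda(s)}s\le1+\sigma_-+\sigma_+ .
$$
\end{description}
We do not prove that $r_\Lambda(s)=\rho(s)$ when $\rho(s)\ge2s-1$. In that range the nonlinear problem is settled only to the accuracy of (iv), a factor $2+o(1)$ for large $\sigma_\Lambda$. Endpoint regularity and Jordan blocks are not treated.

Section 2 constructs the obstructions to (\ref{hom}), and Section 3 shows that there are no others. Section 4 passes to the nonlinear equation by the paradifferential method of Alazard and Shao \cite{AS}, which we adapt to a local problem and also use in the converse direction. Section 5 proves the logarithmic bound in an algebra of functions of mixed smoothness. Its weight is dual to the inequalities in Samovol's condition $S(k)$ for removing a resonant monomial \cite{Sa,BK}. Section 6 gives the lower bounds and the explicit formulas.

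We fix some notation. Write $\R^n=E_1\oplus\dots\oplus E_d$ and $x=(x_1,\dots,x_d)$, with Euclidean norms for which $e^{-\mu_i}\Lambda|_{E_i}$ is an isometry. Let $\chi_i$ be a smooth radial function on $E_i$, equal to $1$ for $|x_i|\le1$ and to $0$ for $|x_i|\ge e^{c_i/2}$. Put
$$
\chi_i^p(x):=\chi_i(e^px_i),\qquad\chi:=\textstyle\prod_i\chi_i^0,\qquad Q:=\{x:|x_i|\le e^{-c_i}\mbox{ for all }i\}.
$$
The norm of $C^r=C^r(\R^n)$ is $\|\cdot\|_r$. All thresholds are infima, so we may take H\"older exponents to be non-integers. The subspace $C^r_O$ is defined by $u(O)=0$, $Du(O)=0$, and
$$
\mathcal Nu:=u-\chi\cdot\big(u(O)+Du(O)x\big)
$$
is a projection onto it. The letter $M$ denotes a large integer, and $\lesssim$ means inequality up to a constant factor. The Littlewood--Paley operators $S_m,\Delta_m$ and the paraproduct $T_a$ are recalled in the Appendix.

\section{Sharpness of $\rho$ for the homological equation}

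It is convenient to describe a path by the {\it markers} $\tau_i:=t+\ell_i/\mu_i$. The $i$-th marker starts at $1/\mu_i$. It stays at rest, except on segments with $\ell_i\equiv0$, where it moves with $t$. The markers with $\mu_i<0$ satisfy $\tau_i\le t$, the others satisfy $\tau_i\ge t$, and
\begin{equation}\label{mark}
\Phi=sL(\ell)+\mu_jt-\sum_ik_i(\mu_i\tau_i-1).
\end{equation}
A path may be stopped when $L$ first equals $N$, so $V_N$ is continuous and nondecreasing in $s$. Hence $\rho$ is nondecreasing and left continuous. Also $\rho(s)\ge\Phi(0,\one)=s$.

Let $\Gamma:=\prod_ic_i\Z$ and $\Gamma_+:=\prod_ic_i\N$. Form a graph on $\Z\times\Gamma_+$ by joining $(t,\ell)$ to $(t+\ve,\ell')$, $\ve=\pm1$, if for each $i$
$$
\ell_i'=\ell_i-\ve\mu_i\quad\mbox{or}\quad\ell'_i=\ell_i=0 .
$$
By (\ref{nr}), $\delta=0$ only when $k$ is the $j$-th unit vector. In that case we forget $t$, that is, we identify the vertices having the same $\ell$. For $m\in\N$ put
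$$
\ell^m_i:=\mu_i\lfloor m/\mu_i\rfloor=m+O(1),\qquad
\Phi_m(t,\ell):=sL(\ell)+k\cdot(\ell^m-\ell)-\delta t .
$$

\begin{lm}\label{l1}
Fix $k$, $j$ and $R>s$.

{\rm(a)} Suppose that $V_N(k,j)<R$ for all $N$. Then there is $K$ such that, for all $m$, the component of $(0,\ell^m)$ in $\{\Phi_m\le Rm+K\}$ is infinite or contains a vertex with $\ell=0$.

{\rm(b)} Suppose that $V_N(k,j)>R$ for some $N$. Then, for large $m$, the component $\Omega_m$ of $(0,\ell^m)$ in $\{\Phi_m\le Rm\}$ has $O(m^{d+1})$ vertices. None of them has $\ell=0$, and only one has $\ell=\ell^m$.
\end{lm}

{\bf Proof}. (a) Along an admissible path replace $t$ and $\tau_i$ by $\lfloor mt\rfloor$ and $\lfloor m\tau_i\rfloor$. This gives a walk in the graph from $(0,\ell^m)$, on which $\Phi_m=m\Phi+O(1)$ uniformly in the path. Let $N\to\infty$.

(b) Given a walk in $\Omega_m$ from $(0,\ell^m)$, divide $t$ and all $\tau_i$ by $m$. Then apply to them an increasing piecewise linear homeomorphism of $\R$ which is $O(1/m)$-close to the identity, fixes $0$ and sends each $\lfloor m/\mu_i\rfloor/m$ to $1/\mu_i$. The result is an admissible path with $\Phi\le R+O(1/m)$. Hence $0<L(\ell)\le(N+1)m$ on $\Omega_m$ for large $m$. This finishes the case $\delta=0$.

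Let $\delta\ne0$. The bound on $\Phi_m$ gives $\delta t\ge-O(m)$ on $\Omega_m$. From any vertex of $\Omega_m$ one can reach $\ell=0$ in $O(m)$ steps: go backward in time and then forward, keeping each coordinate at zero once it vanishes. This changes $\Phi_m$ by $O(m)$. If $\delta t/m$ were too large at the vertex, the walk would stay in $\Omega_m$, which is impossible. Thus $|t|=O(m)$.

Finally, suppose that a walk in $\Omega_m$ joins $(0,\ell^m)$ to $(t,\ell^m)$ with $t\neq0$. If $\delta t<0$, reverse it and translate it by $-t$, which lowers $\Phi_m$. So we may assume $\delta t>0$. Then the walk can be repeated indefinitely inside $\Omega_m$, a contradiction. \quad$\Box$

Let $X^r\subset C^r$ be the Banach space with the norm
$$
\sup_{m,x}\,e^{rm}(1+e^m|x|)^2|\Delta_mw(x)| .
$$

\begin{thm}\label{t1}
If $s\le r<\rho(s)$, then there is $w\in X^r\cap C^r_O$ for which {\rm(\ref{hom})} has no $C^s$ solution in any neighborhood of $O$.
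\end{thm}

{\bf Proof}. Choose $k,j,N,R$ with $r<R<V_N(k,j)$, and take $M>s+|k|+1$. We consider $E_j$-valued functions, and turn $\Omega_m$ into a linear functional which is small on the range of $1-U$.

For $p\in c_i\Z$ let $\Pi_i^p$ act on the variable $x_i$ as follows. Project orthogonally in $L^2$ of the annulus $e^{-p-c_i/2}\le|x_i|\le e^{-p}$ onto the polynomials of degree $<M$, and keep the homogeneous part of degree $k_i$. For $\ell\in\Gamma$ put
$$
\Theta^\ell:=\prod_i\big(\Pi_i^{\ell_i}-\Pi_i^{\ell_i-c_i}\big).
$$
It takes values in the space $\mathcal P$ of $E_j$-valued polynomials which are homogeneous of degree $k_i$ in each $x_i$, and $\Theta^\ell U=U\Theta^{\ell-\mu}$. Choose a nonzero complex valued linear functional $\pi$ on $\mathcal P$ with $\pi U=\omega\pi$. Then $|\omega|=e^\delta$. If $\delta=0$, take the trace and $\omega=1$.

Let $\ell_+$ be the positive part of $\ell$, and let $v\in C^s$ be supported in a fixed ball. Then $\Theta^\ell v=0$ unless all $\ell_i\ge-K$, and
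\begin{equation}\label{theta}
|\pi\Theta^\ell v|\lesssim e^{k\cdot\ell-sL(\ell_+)}\|v\|_s .
\end{equation}
Indeed, $\Pi_i^p$ has norm $\lesssim e^{k_ip}$. The factor with the largest $\ell_i$ annihilates the Taylor polynomial of $v$ in $x_i$, which gains $e^{-s\ell_i}$.

Put $\widetilde\Omega_m:=\{(t,\ell)\in\Z\times\Gamma:(t,\ell_+)\in\Omega_m\}$, forgetting $t$ if $\delta=0$, and define for compactly supported $u$
$$
Z_m(u):=\sum_{(t,\ell)\in\widetilde\Omega_m}\omega^t\,\pi\Theta^\ell u .
$$
The sums over $\ell_i\le0$ telescope to $\Pi_i^0$. Hence $Z_m(u)$ depends only on the values of $u$ in the unit box $\{|x_i|\le1\}$, and $Z_m$ extends to all continuous $u$. It annihilates polynomials of degree $<M$, because $\Omega_m$ has no vertex with $\ell=0$.

The number $Z_m(Uv)$ is the same sum for $v$, taken over $\widetilde\Omega_m+(1,-\mu)$. So $Z_m((1-U)v)$ involves only those $(t,\ell)$ for which exactly one of $(t,\ell)$ and $(t-1,\ell+\mu)$ lies in $\widetilde\Omega_m$. The vertices $(t,\ell_+)$ and $(t-1,(\ell+\mu)_+)$ are adjacent, so $\Phi_m(t,\ell_+)\ge Rm-O(1)$ for these terms. By (\ref{theta}) and Lemma \ref{l1},
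\begin{equation}\label{small}
|Z_m((1-U)v)|\lesssim m^{d+1}e^{(|k|-R)m}\|v\|_s .
\end{equation}

On the other hand, choose $P\in\mathcal P$ with $\pi P\ne0$ and let $g_m:=P\prod_i\chi_i^{\ell_i^m}$. The $i$-th cutoff equals $1$ on the annuli with $p\ge\ell^m_i$ and $0$ on the others. Thus $\Theta^\ell g_m=P$ for $\ell=\ell^m$, and $\Theta^\ell g_m=0$ otherwise. By Lemma \ref{l1}, $Z_m(g_m)=\pi P$.

For each integer $q\ge1$ the functions $e^{(|k|-r)m}g_m(q\,\cdot)$ are bounded in $X^r$. Since $R>r$, the functionals
$$
w\mapsto m^{-d-1}e^{(R-|k|)m}Z_m\big(w(\cdot/q)\big)
$$
have unbounded norms as $m\to\infty$. By the Banach--Steinhaus theorem they are unbounded at some $w\in X^r$, simultaneously for all $q$. Replacing $w$ by $\mathcal Nw$ does not change their values. If (\ref{hom}) had a $C^s$ solution $v$ near $O$, then (\ref{small}), applied to a cutoff of $v(\cdot/q)$ with $q$ large, would give a contradiction. \quad$\Box$

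\begin{re}\label{r1}
{\rm Let $D\subset\{1,\dots,d\}$ and $j\notin D$. The same proof applies to functions from $E_D:=\bigoplus_{i\in D}E_i$ to $E_j$, with $V_N$ replaced by the number $V_N^D$ defined with the coordinates $i\in D$ only. If $s\le r<V^D_N(k,j)$, the resulting $w$ gives a $C^r$ mapping $F(x)=\Lambda(x-w(x_D))$ which is not $C^s$ linearizable. Indeed, a linearization may be normalized by $DH(O)=I$. Then $H(E_D)$ is a locally invariant $C^s$ graph over $E_D$, and its $E_j$-component solves (\ref{hom}).}
\end{re}

\section{Solution of the homological equation}

For $\ell\in\Gamma$ define
$$
[g]_\ell:=\sum_{\gamma\in\{0,\dots,M\}^d}\frac{e^{-\gamma\cdot\ell}}{\gamma!}\,\sup_x\big|D_{x_1}^{\gamma_1}\cdots D_{x_d}^{\gamma_d}g(x)\big| .
$$
This norm is submultiplicative and nonincreasing in $\ell$. For $\ell\in\Gamma_+$ and $s<M$ we have $\|g\|_s\lesssim e^{sL(\ell)}[g]_\ell$.

An {\it atom of type $(J,k,j)$ at scale $\ell$} is an $E_j$-valued function
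$$
g=G\prod_{i\in J}\chi_i^{\ell_i},\qquad[g]_\ell<\infty,
$$
where $G$ has two properties. For $i\in J$ it is a homogeneous polynomial of degree $k_i<M$ in $x_i$. For $i\notin J$ it vanishes where $|x_i|\le e^{-\ell_i}$, and we put $k_i:=0$. There are finitely many types.

\begin{lm}\label{l2}
{\rm(a)} If $\ell\in\Gamma_+$ and $[g]_\ell<\infty$, then $g$ is a sum of atoms, one for each type and each scale $p\ge\ell$, with norms $[\,\cdot\,]_p\lesssim e^{-M\sum(p_i-\ell_i)}[g]_\ell$.

{\rm(b)} If $M>r+1$, then $w\in C^r$ is a sum of atoms, one for each type and each $m\in\N$, at the scales $\ell^m$ and with norms $\lesssim e^{-rm}\|w\|_r$.

Both decompositions are linear.
\end{lm}

{\bf Proof}. (a) Split $g$ into its $E_j$-components and treat the variables one after another. Subtract from $g$ the product of $\chi_i^{\ell_i}$ with the Taylor polynomial of degree $M-1$ in $x_i$. The homogeneous parts of this product have the form required for $i\in J$. The remainder $g'$ vanishes to order $M$ on $x_i=0$, and
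$$
g'=(1-\chi_i^{\ell_i})g'+\sum_{p_i>\ell_i}\big(\chi_i^{p_i-c_i}-\chi_i^{p_i}\big)g' .
$$
These terms have the form required for $i\notin J$. Taylor's formula gives the factor $e^{-M(p_i-\ell_i)}$.

(b) Apply (a) to $\Delta_mw$, for which $[\Delta_mw]_{\ell^m}\lesssim e^{-rm}\|w\|_r$. For a resulting atom at scale $p$, take the least $m'\ge m$ with $q:=\ell^{m'}\ge p$. Writing $\chi_i^{p_i}=\chi_i^{q_i}+(\chi_i^{p_i}-\chi_i^{q_i})$ for $i\in J$ splits it into at most $2^d$ atoms at scale $q$, and their norms are $\lesssim$ the old one. The total norm arriving at $m'$ is
$$
\lesssim\sum_{m\le m'}e^{-rm-(M-1)(m'-m)}\|w\|_r\lesssim e^{-rm'}\|w\|_r.\quad\Box
$$

\begin{lm}\label{l3}
Let $g$ be an atom of type $(J,k,j)$ at scale $p\in\Gamma_+$. Let $(t_\nu,\ell_\nu)$ be a walk from $(0,p)$ which is infinite or ends with $\ell=0$. Suppose that the numbers
$$
\alpha_\nu:=e^{k\cdot(p-\ell_\nu)-\delta t_\nu}[g]_p
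$$
are summable. Then there are functions $v_\nu$, linear in $g$, such that $[v_\nu]_{\ell_\nu}\lesssim\alpha_\nu$ and $g-(1-U)\sum v_\nu$ agrees on $Q$ with a linear map.
\end{lm}

{\bf Proof}. We construct atoms $g_\nu$ of the same type at the scales $\ell_\nu$, starting from $g_0=g$. If $(\ell_\nu)_i=0$ for some $i\notin J$, then $g_\nu=0$ on $Q$ and we stop.

Otherwise let $\ve$ be the direction of the next step. Then $U^{-\ve}g_\nu$ is an atom at scale $\ell_\nu-\ve\mu$, with norm $e^{\ve\mu_j}[g_\nu]_{\ell_\nu}$. For each coordinate which the step keeps at zero, replace its cutoff $\chi_i^{-\ve\mu_i}$ by $\chi_i^0$, and call the result $g_{\nu+1}$. Both cutoffs equal $1$ on $Q$. By homogeneity in $x_i$, the replacement multiplies the norm by exactly $e^{-\ve k_i\mu_i}$. Hence $[g_\nu]_{\ell_\nu}=\alpha_\nu$, and on $Q$
$$
g_\nu-g_{\nu+1}=(1-U)v_\nu,\qquad
v_\nu:=\begin{cases}g_\nu,&\ve=-1,\\-U^{-1}g_\nu,&\ve=1.\end{cases}
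$$

If the construction never stops, then $g_\nu\to0$ and the sum telescopes. If it ends at $\ell=0$ with a term that is nonzero on $Q$, this term is $\chi P$ for a polynomial $P$ of multidegree $k$. For $\delta=0$ the polynomial is linear. For $\delta\ne0$ the eigenvalues of $U$ on such polynomials have modulus $e^\delta\ne1$, and we take $\chi(1-U)^{-1}P$ as the last $v_\nu$. \quad$\Box$

The linear remainder is harmless. If $w\in C^1_O$, $v\in C^1$ and $w-(1-U)v$ is linear on $Q$, then comparison of the $1$-jets at $O$ gives
\begin{equation}\label{jet}
(1-U)\mathcal Nv=w\quad\mbox{on }Q .
\end{equation}

\begin{thm}\label{t2}
If $r>\rho(s)$ and $1<s'<s$, then there is a bounded linear operator $\mathcal S:C^r_O\to C^{s'}_O$ such that $(1-U)\mathcal Sw=w$ on $Q$.
\end{thm}

{\bf Proof}. Take $\rho(s)<R<r$ and decompose $w$ by Lemma \ref{l2}(b). For each type and each $m$, Lemma \ref{l1}(a) and K\"onig's lemma give a walk from $(0,\ell^m)$ without repeated vertices, infinite or ending with $\ell=0$, on which $\Phi_m\le Rm+K$. Fix these walks. For the corresponding atom, the numbers in Lemma \ref{l3} satisfy
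$$
\sum_\nu e^{s'L(\ell_\nu)}\alpha_\nu\lesssim e^{-rm}\|w\|_r\sum_{\Phi_m\le Rm+K}e^{\Phi_m(t,\ell)-(s-s')L(\ell)}\lesssim e^{(R-r)m}\|w\|_r .
$$
Here, for fixed $\ell$, the sum over $t$ is geometric if $\delta\ne0$ and is absent if $\delta=0$. Thus all the functions $v_\nu$ together sum in $C^{s'}$. Now use (\ref{jet}). \quad$\Box$

\section{Linearization with the sharp exponent}

In this section $F=\Lambda(\id-f)$ with $f\in C^r_O$, and $H=\id+\vp$ with $\vp\in C^s_O$, where $r\ge s$. Put
$$
\E:=(1-U)\vp-f\circ H,\qquad G:=I+D(U\vp),
$$
$$
f^\sharp:=\sum_{m\ge0}(\Delta_mf)\circ(\id+S_m\vp).
$$
We want $\E=0$ near $O$. Following \cite{AS}, we pass to a new unknown $v\in C^s_O$ defined by
\begin{equation}\label{pv}
\vp=v+\mathcal NT_{D\vp}v .
\end{equation}
By (P1) of the Appendix, $\|\mathcal NT_{D\vp}v\|_s\lesssim\|D\vp\|_\infty\|v\|_s$. So (\ref{pv}) determines $v$ from $\vp$ if $\|D\vp\|_\infty$ is small. It also determines $\vp$ continuously from $v$ if $\|v\|_s$ is small. In both cases the two norms are comparable.

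\begin{lm}\label{l4}
If {\rm(\ref{pv})} holds and $r'<2s-1$, then
\begin{equation}\label{para}
\E=T_G(1-U)v+T_{D\E}v-f^\sharp+\mathcal R,
\end{equation}
where $\|\mathcal R\|_{r'}\le K(\|f\|_r+\|\vp\|_s)(\|\vp\|_s+\|v\|_s)$ and $K$ is bounded for bounded $\|\vp\|_s$.
\end{lm}

{\bf Proof}. Write $\equiv$ for equality up to a term with this bound. We have $\vp\equiv T_{DH}v$. By (P3), $U\vp\equiv T_GUv$. By (P5) and (P2),
$$
\vp-f\circ H\equiv\vp-T_{Df\circ H}\vp-f^\sharp\equiv T_{(I-Df\circ H)DH}\,v-f^\sharp .
$$
Differentiating the definition of $\E$ gives $(I-Df\circ H)DH=G+D\E$. \quad$\Box$

\begin{lm}\label{l5}
Let $f\in X^r$ and $0<\eta<\min\{1,s-1\}$. Suppose that $\|D\vp\|_\infty$ is small and that $a\in C^{s-1}$ satisfies $a(O)=I$. Then $T_af^\sharp-f\in C^{r+\eta/2}$.
\end{lm}

{\bf Proof}. Put $y:=1+e^m|x|$. Convolution with a Schwartz kernel gives
$$
|S_m\vp|\lesssim(e^{-m}y)^{1+\eta},\quad|S_ma-I|\lesssim(e^{-m}y)^\eta,\quad|D\Delta_mf|\lesssim e^{(1-r)m}y^{-2}.
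$$
Since $|S_m\vp(x)|\le|x|/2+O(e^{-m})$, the weight $y$ changes by a bounded factor between $x$ and $x+S_m\vp(x)$. Hence the $m$-th terms of $f^\sharp-f$ and of $T_{a-I}f$ are $O(e^{-(r+\eta)m})$. Their derivatives of order $2M$ are $O(e^{(2M-r)m})$. By interpolation and (\ref{sum}), both series belong to $C^{r+\eta/2}$. Finally apply (P1) to $T_a(f^\sharp-f)$. \quad$\Box$

\begin{thm}\label{t3}
If $\rho(s)<2s-1$, then $r_\Lambda(s)=\rho(s)$.
\end{thm}

{\bf Proof}. We first prove $r_\Lambda(s)\le\rho(s)$. Let $\rho(s)<r_0<r<2s'-1$ with $s'<s$. It suffices to linearize a $C^r$ germ in $C^{s'}$. We use (\ref{pv}) and Lemma \ref{l4} with $s'$ in place of $s$. After rescaling and cutting off, $\|f\|_r\le\ve^2$ with $\ve$ as small as we wish.

Let $\mathcal S:C^{r_0}_O\to C^{s'}_O$ be given by Theorem \ref{t2}. Fix a closed ball $\mathbb B$ about $O$ in the interior of $Q$. Fix also a linear extension operator ${\rm Ext}$ from $\mathbb B$ to functions supported in ${\rm supp}\,\chi$, bounded in $C^q$ for $0\le q\le M$. The set
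$$
\mathcal K:=\{w\in C^r_O:{\rm supp}\,w\subset{\rm supp}\,\chi,\ \|w\|_r\le\ve\}
$$
is convex, and it is compact in $C^{r_0}$. For $w\in\mathcal K$ put $v:=\mathcal Sw$, define $\vp$ by (\ref{pv}), and let $\widehat\E:={\rm Ext}(\E|_{\mathbb B})$. All these functions are $O(\ve)$ in $C^{s'}$. On $\mathbb B$ define
$$
\mathcal G(w):=w-\E+T_{D\widehat\E}\,v .
$$
By (\ref{para}), on $\mathbb B$ we have
$$
\mathcal G(w)=f^\sharp-\mathcal R-T_{G-I}w-T_{G-I}\big((1-U)v-w\big)-T_{D(\E-\widehat\E)}v .
$$
Each term is $O(\ve^2)$ in $C^r(\mathbb B)$. This follows from (P5), Lemma \ref{l4} and (P1) for the first three terms. For the last two use (P4), since $(1-U)v-w$ vanishes on $Q$ and $\E-\widehat\E$ vanishes on $\mathbb B$.

Thus $w\mapsto\mathcal N{\rm Ext}\,\mathcal G(w)$ maps $\mathcal K$ into itself. By its definition $\mathcal G$ is continuous from the $C^{r_0}$ topology to $C^0(\mathbb B)$, and hence to $C^{r_0}(\mathbb B)$ by interpolation. Schauder's theorem gives a fixed point, at which $\E-T_{D\widehat\E}v$ is affine on $\mathbb B$. As $\E$ has zero $1$-jet at $O$, this means $\E=\mathcal NT_{D\widehat\E}v$ on $\mathbb B$. By (P1),
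$$
\|\E\|_{C^1(\mathbb B)}\lesssim\|D\widehat\E\|_\infty\|v\|_{s'}\lesssim\ve\|\E\|_{C^1(\mathbb B)} .
$$
So $\E=0$ on $\mathbb B$, and $H$ is a $C^{s'}$ linearization.

Next, suppose that $r_\Lambda(s)<\rho(s)$. Fix $0<\eta<\min\{1,s-1\}$ and choose $r,r'$ with
$$
r_\Lambda(s)<r<\rho(s)<r'<\min\{r+\eta/2,\,2s-1\}.
$$
By left continuity there is $s'<s$ with $r<\rho(s')$, $r'<2s'-1$ and $\eta<s'-1$. Theorem \ref{t1} gives $f\in X^r\cap C^r_O$ such that $(1-U)v=f$ has no local $C^{s'}$ solution.

Since $r>r_\Lambda(s)$, the mapping $F=\Lambda(\id-f)$ has a $C^{s'}$ linearization $H=\id+\vp$. We normalize $DH(O)=I$ and cut $\vp$ off so that $\|D\vp\|_\infty$ is small. Define $v$ by (\ref{pv}). Since $\E=0$ near $O$, Lemma \ref{l4} and (P4) show that $T_G(1-U)v-f^\sharp$ is $C^{r'}$ near $O$.

Apply $T_a$ with $a:=G^{-1}$. By (P1), (P2) and (P4), $(1-U)v-T_af^\sharp$ is $C^{r'}$ near $O$. By Lemma \ref{l5}, so is $(1-U)v-f$. This function has zero $1$-jet and $r'>\rho(s)$. By Theorem \ref{t2} it equals $(1-U)v'$ near $O$ for some $v'\in C^{s'}$. Then $(1-U)(v-v')=f$ near $O$, a contradiction. \quad$\Box$

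\section{A logarithmic bound for all saddles}

When $\rho(s)\ge2s-1$, the remainder in Lemma \ref{l4} is too rough for Theorem \ref{t2}. We therefore construct an algebra between $C^r$ and $C^s$ in which (\ref{hom}) is solved without loss.

Let $S\subset\{1,\dots,d\}$ be one of the following sets.
\begin{itemize}
\item $S=\emptyset$.
\item $S=\{i:c_i>W\}$, provided that $\Lambda$ is a saddle and $s(c_i-W)>\max_lc_l$ for all $i\in S$. All $\mu_i$ with $i\in S$ then have the same sign.
\end{itemize}
List the numbers $c_i$ with $\mu_i<0$ and $i\notin S$ as $a_1<\dots<a_p$, number their coordinates accordingly, and put $a_0:=0$. Define
$$
h_-(\ell):=\sum_{i=1}^p(a_i-a_{i-1})\max_{i\le l\le p}\frac{\ell_l}{a_l}.
$$
Define $h_+$ in the same way from the indices $i\notin S$ with $\mu_i>0$, and let
$$
h(\ell):=s\Big(h_-(\ell)+h_+(\ell)+\max_{i\in S}\ell_i\Big).
$$
An empty maximum is $0$. The function $h$ is monotone, homogeneous and subadditive on $[0,\infty)^d$, and $h\ge sL$. Moreover $h_-(\one)=\sigma(\{a_1,\dots,a_p\})$.

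Take $M>h(\one)+s$, and let $Y$ be the Banach space with the norm
$$
\|g\|_Y:=\inf\Big\{\sum_{\ell\in\Gamma_+}e^{h(\ell)}[g^\ell]_\ell:\ g=\sum_\ell g^\ell\Big\}.
$$
Then $Y\subset C^s$. It is a Banach algebra, because the product of $g^\ell$ and $\tilde g^{\ell'}$ can be placed at the coordinatewise maximum of $\ell$ and $\ell'$.

\begin{lm}\label{l6}
Let $s$ lie outside a certain countable set. For every $w\in Y\cap C^1_O$ there is $v\in Y\cap C^1_O$ with $(1-U)v=w$ on $Q$ and $\|v\|_Y\lesssim\|w\|_Y$.
\end{lm}

{\bf Proof}. By Lemma \ref{l2}(a), $w$ is a sum of atoms $g$ at scales $p$ with $\sum e^{h(p)}[g]_p\lesssim\|w\|_Y$. In view of Lemma \ref{l3} and (\ref{jet}), it is enough to find from each $(0,p)$ a walk, infinite or ending with $\ell=0$, on which
$$
\Psi:=h(\ell)-k\cdot\ell-\delta t
$$
decreases by at least a fixed positive amount at each step.

First suppose that some coordinate in $S$ is positive. Say $\mu_i<0$ on $S$, so that $W=b_+$; the other case is symmetric. Step backward, keeping at zero the vanishing coordinates with $\mu_i<0$. Then $h_-$ does not increase, $h_+$ increases by at most $W$, and $\max_S\ell_i$ decreases by at least $\min_Sc_i$. The quantity $-k\cdot\ell-\delta t$ increases by at most $-\mu_j$. So $\Psi$ decreases by the condition on $S$. Continue until all coordinates in $S$ vanish.

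From now on keep every vanishing coordinate at zero. Let $I:=\{i:\ell_i>0\}$. Let $a_I$ and $b_I$ be the largest $c_i$, $i\in I$, with $\mu_i<0$ and with $\mu_i>0$ respectively. A step in the direction $\ve$ changes $h_-$ by $\ve a_I$ and $h_+$ by $-\ve b_I$. Hence it changes $\Psi$ by $\ve\kappa_I$, where
\begin{equation}\label{slope}
\kappa_I:=s(a_I-b_I)+\mu_j-\sum_{i\notin I}k_i\mu_i .
\end{equation}
The important point is that this slope depends on $\ell$ only through $I$. If $I\neq\emptyset$, then $a_I\ne b_I$ by (\ref{nr}). So all $\kappa_I\ne0$ for $s$ outside a countable set, and only finitely many slopes occur. Step in the direction $\ve=-{\rm sgn}\,\kappa_I$ as long as $I\ne\emptyset$. \quad$\Box$

\begin{lm}\label{l7}
If $q>h(\one)$ and $\|\vp\|_Y\le1$, then $\|f\circ(\id+\vp)\|_Y\lesssim\|f\|_q$.
\end{lm}

{\bf Proof}. Fix $m$. Let $Y_m$ be the algebra defined like $Y$, with $[g^\ell]_{\ell+\ell^m}$ in place of $[g^\ell]_\ell$. Then $\|g\|_Y\lesssim e^{mh(\one)}\|g\|_{Y_m}$.

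Write $\vp=\sum\vp^\ell$ with $\sum e^{h(\ell)}[\vp^\ell]_\ell\le2$. Split $\vp=\vp'+\vp''$, where $\vp'$ collects the terms with $L(\ell)\le m$. If $L(\ell)>m$, then $(\ell-m\one)_+\le(1-m/L(\ell))\ell$, so that
$$
h\big((\ell-m\one)_+\big)\le h(\ell)-sm .
$$
Therefore $\|\vp''\|_{Y_m}\lesssim e^{-sm}$.

The derivatives of $\vp'$ of order $|\gamma|\ge1$ which occur in $[\,\cdot\,]_\ell$ are $O(e^{(|\gamma|-1)m})$. Bernstein's inequality and the chain rule give, for all multi-indices $\beta$,
$$
\big[(\partial^\beta\Delta_mf)\circ(\id+\vp')\big]_{\ell^m}\lesssim(Ke^m)^{|\beta|}e^{-qm}\|f\|_q .
$$
The function $\Delta_mf$ is entire, and its Taylor series
$$
(\Delta_mf)\circ(\id+\vp)=\sum_\beta\frac{(\vp'')^\beta}{\beta!}\,(\partial^\beta\Delta_mf)\circ(\id+\vp')
$$
converges in $Y_m$ with norm $\lesssim e^{-qm}\|f\|_q$. Its norm in $Y$ is thus $\lesssim e^{(h(\one)-q)m}\|f\|_q$, which is summable in $m$. \quad$\Box$

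\begin{thm}\label{t4}
For every $s>1$,
$$
r_\Lambda(s)\le1+s\big(\sigma(A)+\sigma(B)\big).
$$
If $\Lambda$ is a saddle and $s$ is large, then also $r_\Lambda(s)\le1+s(1+\sigma_-+\sigma_+)$.
\end{thm}

{\bf Proof}. The two bounds are $1+h(\one)$ for the two choices of $S$. We may decrease $s$ slightly, so assume that Lemma \ref{l6} applies. Let $r>1+h(\one)$, and rescale so that $\|f\|_r$ is small.

Put $\mathcal F(\vp):=f\circ(\id+\vp)$. By the Taylor series, $\vp\mapsto(\Delta_mf)\circ(\id+\vp)$ is differentiable in $Y$, and its derivative is multiplication by $(\Delta_mDf)\circ(\id+\vp)$. The estimates of Lemma \ref{l7}, applied to $f$ and $Df$, show that on the unit ball of $Y$ both the size and the Lipschitz constant of $\mathcal F$ are $\lesssim\|f\|_r$. Also $\mathcal F$ preserves $C^1_O$.

Let $\vp_0:=0$, and let $\vp_1$ be the solution given by Lemma \ref{l6} for $w=f$. Inductively, let $\vp_{\nu+1}-\vp_\nu$ be the solution for $w=\mathcal F(\vp_\nu)-\mathcal F(\vp_{\nu-1})$. The differences decrease geometrically in $Y$. The limit $\vp\in C^s_O$ satisfies $(1-U)\vp=f\circ(\id+\vp)$ on $Q$. \quad$\Box$

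\section{Sharpness of the estimates at saddles}

\begin{thm}\label{t5}
For every saddle,
$$
\liminf_{s\to\infty}\frac{r_\Lambda(s)}s\ge\sigma_\Lambda-\log\sigma_\Lambda-3 .
$$
\end{thm}

{\bf Proof}. We may assume that the right side exceeds $1$ and, by symmetry, that $\sigma_\Lambda=\sigma_-$. The elements of $A$ in $(W/\sigma_\Lambda,W]$ contribute at most $1+\log\sigma_\Lambda$ to $\sigma_-$. So $A\cap(0,W/\sigma_\Lambda]$ has at least two elements. Let $-\mu_j$ be the smallest, and let $a_1<\dots<a_p$ be the others. Then
$$
\sigma_\Lambda-\log\sigma_\Lambda-2\le\sigma':=\sigma(\{a_1,\dots,a_p\})\le\sigma_\Lambda .
$$
Let $D$ consist of the indices of the exponents $-a_1,\dots,-a_p$ and $b_+$, relabelled $1,\dots,p,*$. For $\theta<b_+/(a_p+b_+)$ put $a_0:=0$ and
$$
z_i:=\theta(1-a_{i-1}/a_i),\qquad z_*:=\theta a_p/b_+ .
$$
Then $\sum_{i\le l}z_ia_i=\theta a_l$, $z\cdot\mu=0$ and $\theta<1-z_*$. Since $a_p\le b_+/\sigma_\Lambda$, we can choose $\theta$ so that $|z|>\sigma'-1$.

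We claim that the admissible paths on which $z\cdot\ell>L(\ell)$ stay in a fixed bounded set. On such a path
\begin{equation}\label{trap}
\sum_{i\le p}z_i\ell_i>(1-z_*)L(\ell).
\end{equation}
Let $\tau_{(1)}\le\dots\le\tau_{(p)}$ be the markers $\tau_1,\dots,\tau_p$ in increasing order, and put $\tau_{(p+1)}:=t$. The number $\tau_{(l)}$ can change only while it equals $t$. By (\ref{trap}) the coordinates $\ell_1,\dots,\ell_p$ never vanish together, so $\tau_{(1)}\equiv-1/a_1$.

Suppose that $\tau_{(l)}\le T$ on all these paths, and consider a moment when $\tau_{(l+1)}=t>T$. Only the set $I$ of the $l$ lowest markers contributes to the sum in (\ref{trap}). With $a_I:=\max_Ia_i$ we obtain
$$
\theta a_I(t+1/a_1)\ge\sum_{i\in I}z_i\ell_i>(1-z_*)\,a_I(t-T).
$$
Since $\theta<1-z_*$, this bounds $t$ at that moment, and hence bounds $\tau_{(l+1)}$. By induction $t$ is bounded. So are all the markers, and the claim follows. Say $|t|+L<N$ on these paths.

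Now take $k_i:=\lfloor sz_i\rfloor$ for $i\in D$. Then $\delta=O(1)$ as $s\to\infty$, and on $|t|+L\le N$
$$
\Phi=s\big(|z|+L(\ell)-z\cdot\ell\big)+O(1).
$$
An admissible path ending with $\ell=0$ or $L\ge N$ must meet a point of this region with $z\cdot\ell\le L(\ell)$. Thus $V_N^D(k,j)\ge s|z|-O(1)$, and Remark \ref{r1} completes the proof. \quad$\Box$

\begin{thm}\label{t6}
For every saddle and every $s>1$,
\begin{align*}
\rho(s)&\ge\max_j\min\Big\{s+\frac{sb_--\mu_j}{a_-},\ s+\frac{sa_-+\mu_j}{b_-}\Big\},\\
\rho(s)&\le\max_j\min\Big\{s\sigma(B)+\frac{sb_+-\mu_j}{a_-},\ s\sigma(A)+\frac{sa_++\mu_j}{b_-}\Big\}.
\end{align*}
Consequently:

{\rm(a)} If $\sigma(A)+a_+/b_-<2$ or $\sigma(B)+b_+/a_-<2$, then $r_\Lambda(s)=\rho(s)$ for all large $s$.

{\rm(b)} If $B=\{b\}$, $b<a_-$ and $s>(a_-+a_+)/(a_--b)$, then
$$
r_\Lambda(s)=s+\frac{sb+a_+}{a_-}.
$$
\end{thm}

{\bf Proof}. For the lower bound take $k=0$ and $N$ large. A path ending with $\ell=0$ or $L\ge N$ must reach $t=-1/a_-$ or $t=1/b_-$. At the first such moment the marker at the other point has not moved. So $L\ge1+b_-/a_-$ or $L\ge1+a_-/b_-$ respectively, and (\ref{mark}) gives the bound.

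For the upper bound fix $k$ and $j$. Go backward to $t=-1/a_-$, keeping each coordinate at zero once it vanishes. By (\ref{mark}), $\Phi\le s+(sb_+-\mu_j)|t|$ on the way. Take $h$ with $S=\emptyset$. At the end point $h=s\sigma(B)+sb_+/a_-$, so that
$$
\Phi-sL+h\le s\sigma(B)+\frac{sb_+-\mu_j}{a_-}.
$$
The left side majorizes $\Phi$ and has the slopes (\ref{slope}). Continue in the direction in which it decreases, as in Lemma \ref{l6}. If a slope vanishes, move so that some positive coordinate decreases. The path reaches $\ell=0$ or $L=N$. This gives the first entry of the minimum, and starting forward gives the second.

Statement (a) now follows from Theorem \ref{t3}. In (b) the upper bound is at most $s+(sb+a_+)/a_-$. For $\mu_j=-a_+$ the lower bound equals this number as soon as $s(a_--b)\ge a_+$. The hypothesis on $s$ says exactly that the number is less than $2s-1$, so Theorem \ref{t3} applies. \quad$\Box$

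\begin{re}
{\rm Let $B=\{b\}$ with $b\ge a_+$. Then Theorems \ref{t4} and \ref{t5} place the limit points of $r_\Lambda(s)/s$ between $\sigma(A)-\log\sigma(A)-3$ and $\sigma(A)+1$. If $A$ fills $[a_-,a_+]$ densely enough, $\sigma(A)$ is as close as we wish to $1+\log(a_+/a_-)$. So the logarithm in Theorem \ref{t4} is needed, with coefficient one.}
\end{re}

\begin{re}
{\rm For a planar saddle with exponents $-a$ and $b$, the two bounds in Theorem \ref{t6} coincide. For $0<\alpha\le1$ the relation $\rho(1+\beta)=1+\alpha$ then reads $\beta=\alpha\min\{a,b\}/(a+b)$. This is the sharp nonlinear exponent of Zhang and Zhang \cite{ZZ14}, although it lies outside the range of Theorem \ref{t3}. It is natural to ask whether $r_\Lambda=\rho$ always holds.}
\end{re}

\section*{Appendix: Paraproducts}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $S_m$, $m\in\Z$, be the Fourier multiplier $\psi(e^{-m}\xi)$, where $\psi\in C_c^\infty$ is radial and equals $1$ near $0$. Put $\Delta_0:=S_0$ and $\Delta_m:=S_m-S_{m-1}$ for $m\ge1$. For a fixed large $m_0$ let
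$$
T_au:=\sum_{m\ge0}S_{m-m_0}a\cdot\Delta_mu,
$$
so that $T_I$ is the identity. On $\R^n$ or on a ball, for non-integer $0<q<M$,
\begin{equation}\label{sum}
\|\partial^\gamma g_m\|_\infty\le e^{(|\gamma|-q)m}\ \ (|\gamma|\le M)\quad\Longrightarrow\quad\Big\|\sum g_m\Big\|_q\lesssim1 .
\end{equation}
Let $s>1$ and $r'<2s-1$. The following facts belong to Bony's calculus \cite{Bo}; see also \cite[Chapter X]{Ho}.
\begin{description}
\item[{\rm(P1)}] $\|T_au\|_q\lesssim\|a\|_\infty\|u\|_q$ for non-integer $q>0$.
\item[{\rm(P2)}] $\|T_aT_bu-T_{ab}u\|_{r'}\lesssim\|a\|_{s-1}\|b\|_{s-1}\|u\|_s$.
\item[{\rm(P3)}] $\|(T_au)\circ\Lambda-T_{a\circ\Lambda}(u\circ\Lambda)\|_{r'}\lesssim\|a\|_{s-1}\|u\|_s$.
\end{description}
We also use two consequences of (\ref{sum}). The second is a form of Alinhac's paracomposition formula \cite{Al}.
\begin{description}
\item[{\rm(P4)}] Let $\mathbb B$ be a closed ball. If $u=0$ in a fixed neighborhood of $\mathbb B$, then $\|T_au\|_{C^{r'}(\mathbb B)}\lesssim\|a\|_\infty\|u\|_\infty$. If $a=0$ on $\mathbb B$, then $\|T_au\|_{C^{r'}(\mathbb B)}\lesssim\|a\|_{s-1}\|u\|_s$.
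\item[{\rm(P5)}] If $r\ge s$, $H=\id+\vp$ and $\|\vp\|_s$ is bounded, then $\|f^\sharp\|_r\lesssim\|f\|_r$ and
$$
\|f\circ H-f^\sharp-T_{Df\circ H}\vp\|_{r'}\lesssim\|f\|_r\|\vp\|_s .
$$
\end{description}
In the first case of (P4), $\Delta_mu$ and its derivatives decrease on $\mathbb B$ faster than any exponential in $m$. In the second, $|\partial^\gamma S_ma|\lesssim e^{(|\gamma|-s+1)m}\|a\|_{s-1}$ on $\mathbb B$.

For (P5) put $H_m:=\id+S_m\vp$. The bound on $f^\sharp$ follows from the chain rule and (\ref{sum}). Telescoping the sequence $(S_mf)\circ H_m$ gives
$$
f\circ H=f^\sharp+\sum_{m\ge1}b_m\Delta_m\vp,\qquad
b_m:=\int_0^1(DS_{m-1}f)\circ(H_{m-1}+\theta\Delta_m\vp)\,d\theta .
$$
Both $b_m$ and $S_{m-m_0}(Df\circ H)$ differ from $Df\circ H$ by $O(e^{(1-s)m}\|f\|_r)$. By the chain rule and Bernstein's inequality, their derivatives of order $M$ are $O(e^{(M-s+1)m}\|f\|_r)$. Interpolation bounds the intermediate derivatives of their difference, and (\ref{sum}) gives (P5).

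{\footnotesize
\begin{thebibliography}{99}

\bibitem{AS} T. Alazard and C. Shao, KAM via standard fixed point theorems, arXiv:2312.13971.

\bibitem{Al} S. Alinhac, Paracomposition et op\'erateurs paradiff\'erentiels, {\it Comm. Partial Differential Equations} {\bf 11} (1986), 87--121.

\bibitem{Be} G. R. Belitskii, Equivalence and normal forms of germs of smooth mappings, {\it Russian Math. Surveys} {\bf 33} (1978), 107--177.

\bibitem{Bo} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 14} (1981), 209--246.

\bibitem{BK} I. U. Bronstein and A. Ya. Kopanskii, {\it Smooth Invariant Manifolds and Normal Forms}, World Scientific, River Edge, NJ, 1994.

\bibitem{Ho} L. H\"ormander, {\it Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, Berlin, 1997.

\bibitem{KL} F. Kogelbauer and R. de la Llave, Existence and regularity of stable resonant spectral submanifolds and linearization maps, arXiv:2609.18236.

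\bibitem{Sa} V. S. Samovol, Linearization of systems of differential equations in a neighborhood of invariant toroidal manifolds, {\it Trudy Moskov. Mat. Obshch.} {\bf 38} (1979), 187--219.

\bibitem{Se} G. R. Sell, Smooth linearization near a fixed point, {\it Amer. J. Math.} {\bf 107} (1985), 1035--1091.

\bibitem{St57} S. Sternberg, Local contractions and a theorem of Poincar\'e, {\it Amer. J. Math.} {\bf 79} (1957), 809--824.

\bibitem{St58} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, {\it Amer. J. Math.} {\bf 80} (1958), 623--631.

\bibitem{Sto} D. Stowe, Linearization in two dimensions, {\it J. Differential Equations} {\bf 63} (1986), 183--226.

\bibitem{TL} Z. Tong and Y. Li, Complete characterization of planar $C^1$ linearizability and optimal conjugacy regularity, arXiv:2609.21233.

\bibitem{ZZ11} W. M. Zhang and W. N. Zhang, $C^1$ linearization for planar contractions, {\it J. Funct. Anal.} {\bf 260} (2011), 2043--2063.

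\bibitem{ZZ14} W. M. Zhang and W. N. Zhang, Sharpness for $C^1$ linearization of planar hyperbolic diffeomorphisms, {\it J. Differential Equations} {\bf 257} (2014), 4470--4502.

\bibitem{ZZJ} W. M. Zhang, W. N. Zhang and W. Jarczyk, Sharp regularity of linearization for $C^{1,1}$ hyperbolic diffeomorphisms, {\it Math. Ann.} {\bf 358} (2014), 69--113.

\end{thebibliography}}
\end{document}
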